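\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{terminology}[theorem]{Terminology}
\newtheorem*{notation*}{Notation}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cat}{\mathrm{Cat}_{\infty}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
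\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\Prop}{\mathrm{Prop}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\iD}{\underline{\Delta}}

\title{Cartesian closure for internal $(\infty,1)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stenzel showed that the $(\infty,1)$-category $\Cat(\C)$ of $(\infty,1)$-categories internal to a cartesian closed base $\C$ is cartesian closed whenever $\C$ is countably complete. We study which limits are actually needed.

In the first part, we show that finite limits and totalizations suffice. This contains both Stenzel's theorem and the classical theorem for internal categories. For locally cartesian closed lextensive bases with a natural number object we obtain an exact criterion: $\Cat(\C)$ is cartesian closed if and only if every internal presheaf in $\C$ has a limit.

In the second part, we show that finite limits alone do not suffice. Over a non-principal countable ultraproduct of cartesian closed lextensive bases, cartesian closure holds only if the base is an $(n,1)$-category for some finite $n$. Over an elementary $(\infty,1)$-topos with countable choice, it holds if and only if the natural number object is standard.
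\end{abstract}

\section{Introduction}

\begin{terminology}
We abbreviate ``$(\infty,1)$-category'' to ``$\infty$-category''. An internal $\infty$-category is a complete Segal object, and a totalization is the limit of a cosimplicial object.
\end{terminology}

\subsection{A brief recollection of internal functor categories}

If an ordinary category is left exact and cartesian closed, then so is its category of internal categories \cite{be,street}. The reason is that an internal functor consists of finitely many morphisms subject to finitely many equations. Thus the object of functors is a finite limit of exponentials.

For an $\infty$-category $\C$, Stenzel \cite{stenzel} studies the $(\infty,2)$-category $\mathbf{Cat}_{\infty}(\C)$ by way of the externalization embedding
\[\Ext\colon\Cat(\C)\hookrightarrow\Fun(\C^{op},\Cat),\]
and establishes a hierarchy of closure properties parallel to the classical one. The parallel breaks at exponentials. His theorem states that $\Cat(\C)$ is cartesian closed, and that $\Ext$ preserves exponentials, provided that $\C$ is cartesian closed and \emph{countably complete} \cite[Section 3.2]{stenzel}. The additional hypothesis is used to form the end $\int_{m\in\Delta}Y_m^{X_m}$. It excludes the category of finite sets, so the classical theorem is not a special case. It also excludes many elementary $\infty$-toposes. One is led to ask whether it can be omitted, and if not, what should replace it.

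\subsection{Main results and outline of the paper}

Our first result weakens the hypothesis for all bases.

\begin{theorem*}[Theorem~\ref{thmtot}]
Let $\C$ be a cartesian closed $\infty$-category with finite limits and totalizations. Then $\Cat(\C)$ is cartesian closed and $\Ext$ preserves exponentials. The $\infty$-category of all Segal objects in $\C$ is cartesian closed as well.
\end{theorem*}

Totalizations exist in countably complete $\infty$-categories and in left exact $(n,1)$-categories. So this theorem contains both results recalled above, and it applies to bases of neither kind (Example~\ref{exgluing}). Its proof shows that the cosimplicial Segal space $\Delta^{\bullet}$ is a geometric realization of \emph{finite} cosimplicial Segal spaces. As far as the existence of ends is concerned, the hypothesis is optimal (Proposition~\ref{propends}).

Given some arithmetic in the base, we can state precisely which limits are required. Say that $\C$ is \emph{internally complete} if every right fibration between internal $\infty$-categories has an object of sections (Definition~\ref{defintcomplete}).

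\begin{theorem*}[Theorem~\ref{thmint}]
Let $\C$ be locally cartesian closed and finitary lextensive, with a natural number object. Then $\Cat(\C)$ is cartesian closed if and only if $\C$ is internally complete. In this case $\Ext$ preserves exponentials.
\end{theorem*}

For ordinary categories, internal completeness follows from the other assumptions. In Section~\ref{secobs} we show that for $\infty$-categories it does not. The obstruction is the exponential by a single category with three objects and eleven morphisms.

\begin{theorem*}[Theorem~\ref{thmultra} and Theorem~\ref{thmtopos}]\leavevmode
\begin{enumerate}
\item Let $\C$ be a non-principal ultraproduct of a sequence of cartesian closed and finitary lextensive $\infty$-categories. Then $\Cat(\C)$ is cartesian closed if and only if $\C$ is an $(n,1)$-category for some finite $n$.
\item Let $\C$ be an elementary $\infty$-topos in which every cover of the natural number object $\N$ has a section. Then $\Cat(\C)$ is cartesian closed if and only if $\N$ is the coproduct of its numerals.
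\end{enumerate}
\end{theorem*}

\begin{remark*}
In particular, the literal analogue of the classical theorem is false; an ultrapower of the $\infty$-category of spaces is a counterexample. Moreover, for lextensive bases it cannot be repaired by any hypothesis that is stable under ultrapowers, unless that hypothesis forces the base to be an $(n,1)$-category. The choice principle in Part 2 cannot be omitted (Example~\ref{exacyclic}).
\end{remark*}

\paragraph{Related literature}
The closest earlier result is that of \cite{stenzel}, whose end formula is our starting point. The case of a Grothendieck $\infty$-topos is due to Martini \cite[Proposition 3.2.11]{martini}. Proposition~\ref{propres} is a non-linear relative of the resolution of connective almost perfect modules by finite free ones \cite[Section 7.2.4]{ha}. Its proof uses the Reedy filtration \cite{rv} and Kan's loop groups. Ultraproducts of $\infty$-categories are studied in \cite{bss}. Rasekh uses filter quotients to construct non-presentable elementary $\infty$-toposes \cite{rasekhfilter}, as well as models of simplicial type theory which do not consist of simplicial objects \cite{rasekhshott}. The discrepancy between internal and external natural numbers exploited there also underlies our counterexamples. Lemma~\ref{lemks} adapts an argument of Kraus and Sattler \cite{ks}.

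\paragraph{Future work}
Internal completeness is necessary over every left exact base (Corollary~\ref{cornec}). We do not know whether it is sufficient over every left exact and cartesian closed base, that is, without the further assumptions of Theorem~\ref{thmint}.

\section{Preliminaries}

\begin{notation*}
Throughout, $\C$ is a left exact $\infty$-category, regarded as small in a suitable universe. We write $\Sp$ for spaces, $y\colon\C\to\hat{\C}$ for the Yoneda embedding, $s\C$ for simplicial objects, $c\colon\C\to s\C$ for the constant diagram functor, and $\tau_0\C\subseteq\C$ for the $0$-truncated objects. The full subcategories of Segal objects and complete Segal objects in $s\C$ are $\Seg(\C)$ and $\Cat(\C)$. We identify $\infty$-categories with complete Segal spaces, so that $\Ext$ is the levelwise Yoneda embedding. The set of external natural numbers is $\omega$.
\end{notation*}

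\subsection{Exponentials and internal limits}

We use two facts about Segal spaces. They are local with respect to the inner horn inclusions \cite[Section 3]{jt}, and the exponential of a (complete) Segal space by any simplicial space is a (complete) Segal space \cite[Theorems 7.1 and 7.2]{rezk}.

For $Y\in s\C$ and a finite simplicial set $A$, the presheaf $T\mapsto s\Sp(A,\C(T,Y))$ is represented by a finite limit $\{A,Y\}$ of the objects $Y_l$. Put $(Y^{\Delta^n})_l=\{\Delta^n\times\Delta^l,Y\}$. This is a (complete) Segal object whenever $Y$ is one. For $X,Y\in s\C$ define a presheaf on $\C$ by
\[\Hom(X,Y)(T)=s\C(c(T)\times X,Y)\simeq\int_{m\in\Delta}\C(T\times X_m,Y_m).\]

\begin{lemma}\label{lemred}
Let $X$ and $Y$ be (complete) Segal objects in $\C$.
\begin{enumerate}
\item If all $\Hom(X,Y^{\Delta^n})$ are representable, then the exponential $Y^X$ exists among the (complete) Segal objects and is preserved by the levelwise Yoneda embedding.
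\item If $Y^X$ exists among the (complete) Segal objects, then $(Y^X)_0$ represents $\Hom(X,Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The exponential of $yY$ by $yX$ in $s\hat{\C}$ takes $T$ to the simplicial space $\int_m\C(T\times X_m,Y)^{\Delta^m}$. This is a limit of (complete) Segal spaces, and its $n$-th level is $\Hom(X,Y^{\Delta^n})(T)$. Part 1 follows, since $s\C\to s\hat{\C}$ is fully faithful and preserves products. Part 2 follows from the adjunction $c\dashv(\cdot)_0$.
\end{proof}

\begin{definition}\label{defintcomplete}
A morphism $p\colon P\to X$ in $\Cat(\C)$ is a \emph{right fibration} if the last vertex maps induce equivalences $P_n\simeq X_n\times_{X_0}P_0$. We say that $\C$ is \emph{internally complete} if for every such $p$ the presheaf
\[\Gamma(p)\colon T\mapsto s\C_{/X}(c(T)\times X,P)\]
is representable.
\end{definition}

\begin{corollary}\label{cornec}
If $\Cat(\C)$ is cartesian closed, then $\C$ is cartesian closed and internally complete.
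\end{corollary}
\begin{proof}
We have $\Hom(cA,cB)\simeq\C(-\times A,B)$, and $\Gamma(p)$ is the fiber of $\Hom(X,P)\to\Hom(X,X)$ over the identity. Apply Lemma~\ref{lemred}.2.
\end{proof}

\subsection{Coproducts and arithmetic}

The base $\C$ is \emph{finitary lextensive} if it has finite coproducts which are disjoint and universal. In this case the finite copowers of $1$ define a left exact functor from finite sets to $\C$. A levelwise finite simplicial set $A$ thus has an image $A_{\C}\in s\C$, and
\begin{equation}\label{eqcopower}
s\C(c(T)\times A_{\C},Y)\simeq s\Sp(A,\C(T,Y)).
\end{equation}
If $J$ is a category with finitely many morphisms whose only isomorphisms are identities, then its nerve yields an object $J_{\C}\in\Cat(\C)$.

Suppose $\C$ is also locally cartesian closed. For a morphism $f$ in $\C_{/B}$ there is a subobject of $B$ through which $T\to B$ factors if and only if the pullback of $f$ to $T$ is an equivalence. It is obtained from the object of contractibility \cite{rasekhnno}, and we call it the \emph{equivalence locus} of $f$. By a \emph{natural number object} we mean a $0$-truncated object $\N$ which is initial among objects with a point $0$ and an endomorphism $s$. Then $\N\simeq1\sqcup\N$, so the numerals $j\colon1\to\N$ for $j\in\omega$ are pairwise disjoint coproduct inclusions. Furthermore, induction holds: a subobject of $B\times\N$ which contains $B\times\{0\}$ and is closed under $1\times s$ is all of $B\times\N$.

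\section{Exponentials as totalizations}

Let $\Seg=\Seg(\Sp)$, with reflection $L\colon s\Sp\to\Seg$, and let $\W=\Fun(\Delta,\Seg)$. Write $h^m=\Delta([m],-)$. The tensoring of $\Seg$ over $\Sp$ induces a functor $\otimes\colon\Fun(\Delta,\Sp)\times\Seg\to\W$ which is cocontinuous in each variable and satisfies $\W(h^m\otimes A,W)\simeq\Seg(A,W(m))$. An object of $\W$ is \emph{finite} if it lies in the closure of the objects $h^m\otimes\Delta^l$ under finite colimits. We are interested in the object
\[E\in\W,\qquad E(m)=\Delta^m.\]

\subsection{A cell structure on the simplices}

For a space $K$, let $\Ar(K)$ be the pushout of $\partial\Delta^1\leftarrow K\otimes\partial\Delta^1\to K\otimes\Delta^1$ in $\Seg$. A morphism $\Ar(K)\to Y$ consists of two objects $a,b$ of $Y$ and a map $K\to Y(a,b)$. The functor $\Ar$ preserves pushouts and geometric realizations. A \emph{cell of dimension $k\geq-1$} is a morphism
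\[h^m\otimes\Ar(S^k)\to h^m\otimes\Ar(\ast),\]
and to \emph{attach} a cell is to form a pushout of it.

The functor $(\cdot)_0\colon\Seg\to\Sp$ is cocontinuous, as it has the right adjoint $\mathrm{cosk}_0$. Hence $\Ar(K)_0$ consists of two points for every $K$. In particular, attaching a cell does not change the spaces of objects.

For $f\colon A\to B$ let $\nabla f\colon B\sqcup_AB\to B$ be the codiagonal. The codiagonal of a pushout of $f$ is a pushout of $\nabla f$, and $\nabla(gf)$ is a pushout of $\nabla f$ followed by $\nabla g$. The pushout product of $S^i\to\ast$ with $f$ is $\nabla^{i+1}f$. The codiagonal of $\Ar(S^k)\to\Ar(\ast)$ is $\Ar(S^{k+1})\to\Ar(\ast)$.

\begin{lemma}\label{lembdry}
For $n\geq1$, the morphism $L\partial\Delta^n\to\Delta^n$ is a pushout of $\Ar(S^{n-2})\to\Ar(\ast)$.
\end{lemma}
\begin{proof}
For $n=1$ the two morphisms agree. For $n\geq2$, use the face $d^1$ to factor the boundary inclusion as
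\[\partial\Delta^n=\Lambda^n_1\sqcup_{\partial\Delta^{n-1}}\Delta^{n-1}\longrightarrow\Delta^n\sqcup_{\partial\Delta^{n-1}}\Delta^{n-1}\longrightarrow\Delta^n.\]
The first map is inverted by $L$, and the second is a pushout of the codiagonal of $\partial\Delta^{n-1}\to\Delta^{n-1}$. The claim follows by induction.
\end{proof}

Put $E_n(m)=L\,\mathrm{sk}_n\Delta^m$. Then $E_0=h^0\otimes\Delta^0$ and $E\simeq\mathrm{colim}_nE_n$.

\begin{lemma}\label{lemcells}
For $n\geq1$, the object $E_n$ arises from $E_{n-1}$ by successively attaching finitely many cells of dimension at least $n-2$.
\end{lemma}
\begin{proof}
Let $\partial h^n\subset h^n$ consist of the non-injective maps out of $[n]$. A map $[l]\to[m]$ whose image has $n+1$ elements factors uniquely as a surjection onto $[n]$ followed by an injection. Therefore $\mathrm{sk}_{n-1}\Delta^{\bullet}\to\mathrm{sk}_n\Delta^{\bullet}$ is a pushout of the pushout product of $\partial h^n\to h^n$ with $\partial\Delta^n\to\Delta^n$. These pushouts are taken along monomorphisms of sets, so they are also pushouts of spaces. By Lemma~\ref{lembdry}, $E_{n-1}\to E_n$ is a pushout of the pushout product of $\partial h^n\to h^n$ with $\Ar(S^{n-2})\to\Ar(\ast)$.

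Let $\mathcal{R}$ be the class of finite composites of pushouts of the maps $S^i\times h^m\to h^m$, for $i\geq-1$, in $\Fun(\Delta,\Sp)$. The pushout product of such a map with $\Ar(S^{n-2})\to\Ar(\ast)$ is a cell of dimension $n-1+i\geq n-2$. It thus suffices to show that $\partial h^n\to h^n$ lies in $\mathcal{R}$.

The class $\mathcal{R}$ is closed under codiagonals. Call $P$ cellular if $\emptyset\to P$ lies in $\mathcal{R}$. Every map $P\to Q$ between cellular objects lies in $\mathcal{R}$, because it factors as $P\to P\sqcup Q\to Q$, where the second map is a pushout of $P\sqcup P\to P$. Consequently, the cellular objects are closed under finite colimits. Finally, $\partial h^n$ is the union of the $n$ subfunctors of maps which identify $i$ and $i+1$, and the intersection of $r$ of them is isomorphic to $h^{n-r}$. So $\partial h^n$ is the colimit of a punctured $n$-cube of corepresentables, and is cellular.
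\end{proof}

\subsection{A finite resolution}

We would like to attach a cell of dimension $k$ to a simplicial object of $\W$ without changing it in degrees below $k$. This requires lifting the attaching sphere, and the simplicial spaces involved need not satisfy a Kan condition. We obtain one by looping once.

For $k\geq1$ consider the pointed simplicial sets $Q^k=\Delta^{k-1}/\partial\Delta^{k-1}$ and $\bar{Q}^k=\Delta^k/\Lambda^k_0$, where $Q^1=S^0$. The face $d^0$ induces an inclusion $Q^k\subset\bar{Q}^k$ which is bijective in degrees below $k$. Define simplicial spaces by
\[\mathsf{S}^k_p=S^1\wedge Q^k_p,\qquad\mathsf{D}^k_p=S^1\wedge\bar{Q}^k_p.\]
Their terms are finite wedges of circles, and their realizations are $S^k$ and $\ast$, respectively.

\begin{lemma}\label{lemlift}
Let $H$ be a simplicial space such that the simplicial set $\pi_0H$ is constant, and let $k\geq1$. Then every map $\varphi\colon S^k\to|H|$ is homotopic to the realization of a morphism $\mathsf{S}^k\to H$.
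\end{lemma}
\begin{proof}
As $H$ is a coproduct of levelwise connected simplicial spaces, we may assume that it is levelwise connected. A point of $H_0$ makes it pointed, and we may assume that $\varphi$ is pointed too. For levelwise connected pointed simplicial spaces, the canonical map $|\Omega H|\to\Omega|H|$ is an equivalence \cite[Theorem 12.3]{may}. So $\varphi$ corresponds to a class in $\pi_{k-1}|\Omega H|$.

Model $H$ by a simplicial object in reduced simplicial sets, apply Kan's loop group functor levelwise \cite[Chapter V]{gj}, and take a Reedy fibrant replacement in simplicial objects in simplicial groups. We obtain a bisimplicial group $G$ such that $p\mapsto G_{p,\bullet}$ models $\Omega H$. By Reedy fibrancy, the anodyne map $\Delta^0\to\Delta^q$ induces a trivial fibration $G_{\bullet,q}\to G_{\bullet,0}$. Hence $G_{\bullet,0}\to\mathrm{diag}\,G$ is a weak equivalence. The simplicial group $G_{\bullet,0}$ is a Kan complex, so our class is represented by a pointed map $Q^k\to G_{\bullet,0}$. This gives a morphism of pointed simplicial spaces $Q^k\to\Omega H$, and its levelwise adjoint is the required morphism.
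\end{proof}

\begin{proposition}\label{propres}
There is a simplicial object $V$ in $\W$ such that every $V_p$ is finite and $|V|\simeq E$.
\end{proposition}
\begin{proof}
Let $\tau$ be the reflection of $\Seg$ onto the levelwise discrete Segal spaces, that is, onto the nerves of categories. On Segal spaces with a discrete space of objects it is given by applying $\pi_0$ levelwise. Call a simplicial object $V$ in $\W$ \emph{admissible} if each $V_p$ is finite, each $V_p(m)$ has a discrete space of objects, and for each $m$ all structure maps of the simplicial object $p\mapsto\tau V_p(m)$ are isomorphisms.

Let $V$ be admissible. The set of objects of $V_p(m)$ is independent of $p$. Since realization commutes with fiber products over a constant base, the realization of $V_{\bullet}(m)$ formed in $s\Sp$ is already a Segal space. Thus, for objects $a,b$,
\[|V|(m)(a,b)\simeq|H|,\qquad H_p=V_p(m)(a,b),\]
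and $\pi_0H$ is constant.

Now suppose that $W'$ arises from $|V|$ by attaching a cell of dimension $k\geq1$. The attaching map consists of $m$, $a$, $b$ and a map $\varphi\colon S^k\to|H|$. Lemma~\ref{lemlift} lifts it to a morphism $h^m\otimes\Ar(\mathsf{S}^k_{\bullet})\to V_{\bullet}$ of simplicial objects. Define
\[V'_p=V_p\sqcup_{h^m\otimes\Ar(\mathsf{S}^k_p)}h^m\otimes\Ar(\mathsf{D}^k_p).\]
Then $|V'|\simeq W'$ under $|V|$, and $V_p\to V'_p$ is an equivalence for $p<k$. Each $V'_p$ is finite and has the same spaces of objects as $V_p$. The spaces $\mathsf{S}^k_p$ and $\mathsf{D}^k_p$ are connected, so $\tau$ inverts $\Ar(\mathsf{S}^k_p)\to\Ar(\mathsf{D}^k_p)$ by the universal property of $\Ar$. Being a left adjoint, $\tau$ then inverts $V_p(m')\to V'_p(m')$ for all $p$ and $m'$. Hence $V'$ is admissible.

By Lemma~\ref{lemcells} we can write
\begin{equation}\label{eqseq}
E\simeq\mathrm{colim}(W_0\to W_1\to W_2\to\cdots),\qquad W_0=E_2,
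\end{equation}
where $W_0$ is finite, $W_{r+1}$ arises from $W_r$ by attaching one cell of dimension $k_r\geq1$, and $k_r\to\infty$. The constant simplicial object $V^0$ at $W_0$ is admissible. The construction above yields a sequence $V^0\to V^1\to\cdots$ of admissible objects whose realization is the sequence in (\ref{eqseq}). It is eventually constant in every simplicial degree. Its colimit therefore has finite terms, and has realization $E$.
\end{proof}

\subsection{Ends and exponentials}

Call $F\colon\Delta\times\Delta^{op}\to\C$ a \emph{Segal bifunctor} if each $F(m,-)$ is a Segal object. Then $\C(T,F)$ is an object of $\W$, and for $W\in\W$ we define a presheaf on $\C$ by
\[\langle W,F\rangle(T)=\W(W,\C(T,F)).\]
This takes colimits in $W$ to limits. The presheaf $\langle h^m\otimes\Delta^l,F\rangle$ is represented by $F(m,l)$. Thus, for finite $W$, the presheaf $\langle W,F\rangle$ is represented by an iterated finite limit of values of $F$. Lastly, $\langle E,F\rangle(T)\simeq\int_m\C(T,F(m,m))$.

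\begin{proposition}\label{propends}
A left exact $\infty$-category has totalizations if and only if each of its Segal bifunctors has an end.
\end{proposition}
\begin{proof}
By Proposition~\ref{propres}, $\langle E,F\rangle$ is the totalization of the representables $\langle V_p,F\rangle$. Conversely, a cosimplicial object $Z$ defines a Segal bifunctor $F(m,l)=Z^m$ whose end is the totalization of $Z$.
\end{proof}

\begin{theorem}\label{thmtot}
Let $\C$ be left exact and cartesian closed, and let $X,Y$ be (complete) Segal objects. Let $\C_{X,Y}\subseteq\C$ be the closure of the objects $Y_l^{X_m}$ under finite limits. Suppose that one of the following holds.
\begin{enumerate}
\item Every cosimplicial object of $\C_{X,Y}$ has a limit in $\C$.
\item The object $Y_1$ is $d$-truncated for some finite $d$.
\item Every sequence of objects of $\C_{X,Y}$ has a product in $\C$.
\end{enumerate}
Then $Y^X$ exists among the (complete) Segal objects and is preserved by the levelwise Yoneda embedding. In particular, if $\C$ has totalizations, then $\Seg(\C)$ and $\Cat(\C)$ are cartesian closed, and $\Ext$ preserves exponentials.
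\end{theorem}
\begin{proof}
Fix $n$ and put $F(m,l)=((Y^{\Delta^n})_l)^{X_m}$. This is a Segal bifunctor with values in $\C_{X,Y}$, and $\langle E,F\rangle\simeq\Hom(X,Y^{\Delta^n})$. By Lemma~\ref{lemred} we have to show that this presheaf is representable.

In Case 1, it is the totalization of the objects $\langle V_p,F\rangle\in\C_{X,Y}$. In the other cases we write it as the limit of the tower $\langle W_r,F\rangle$ given by (\ref{eqseq}). In Case 3 this limit is an equalizer of two endomorphisms of $\prod_r\langle W_r,F\rangle$. In Case 2, the retract $Y_0$ of $Y_1$ is $d$-truncated, and hence so are all values of $F$. The mapping spaces of $\C(T,F(m,-))$ are then $d$-truncated, so $\langle-,F\rangle$ inverts all cells of dimension greater than $d$. The tower is therefore eventually constant.
\end{proof}

\begin{example}\label{exgluing}
Let $\mathcal{E}$ be a left exact and cartesian closed ordinary category without countable products, such as finite sets or the effective topos. Let $\C$ be the comma $\infty$-category of triples $(A\in\mathcal{E},\,K\in\Sp,\,K\to\mathcal{E}(1,A))$. It has finite limits and totalizations, computed componentwise, and it has exponentials
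\[(A',K')^{(A,K)}=\Big(A'^A,\ \mathcal{E}(A,A')\times_{\Sp(K,\mathcal{E}(1,A'))}\Sp(K,K')\Big).\]
So $\Cat(\C)$ is cartesian closed. However, $\C$ contains $\Sp$ as a full subcategory, so it is not an $(n,1)$-category. Nor is it countably complete, since it contains $\mathcal{E}$ as the coreflective subcategory of objects $(A,\emptyset)$.
\end{example}

\section{Exponentials as internal limits}

In this section $\C$ is locally cartesian closed and finitary lextensive, with a natural number object $\N$. We express $\Hom(X,Y)$ as a limit over an internal $\infty$-category of simplices of $X$. As $\N$ need not be the coproduct of its numerals, we first have to make sense of $n$-simplices for a variable $n$ of type $\N$.

\subsection{Simplices of variable dimension}

We use the internal language of $\tau_0\C$, in which the order on $\N$ is decidable. Define a simplicial object $D$ over $c(\N)$ by
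\[D_l=\{(n,i_0,\dots,i_l)\mid i_0\leq\dots\leq i_l\leq n\}.\]

\begin{proposition}\label{propvar}
For every Segal object $Y$, the presheaf $T\mapsto s\C(T\times_{\N}D,Y)$ on $\C_{/\N}$ is representable.
\end{proposition}
\begin{proof}
For $B\in\C$ and a simplicial object $K$ over $c(B)$, let $R(K)$ be the presheaf $T\mapsto s\C(T\times_BK,Y)$ on $\C_{/B}$. For $I\to B$ and a finite simplicial set $A$, (\ref{eqcopower}) gives
\[R(c(I)\times A_{\C})(T)\simeq\C(T\times_BI,\{A,Y\}).\]
This presheaf is representable by local cartesian closure.

Say that $K'\supseteq K$ arises by attaching an $I$-indexed family of copies of $A\subset A'$ if there is a morphism of pairs $(c(I)\times A'_{\C},c(I)\times A_{\C})\to(K',K)$ over $c(B)$ which exhibits each $K'_l$ as the coproduct of $K_l$ and $I\times(A'_l\setminus A_l)$. Such a square is a pushout, and remains one after base change. So $R(K')\to R(K)$ is a pullback of $R(c(I)\times A'_{\C})\to R(c(I)\times A_{\C})$. It follows that $R(K')$ is representable if $R(K)$ is, and that $R(K')\simeq R(K)$ if $A\subset A'$ is an inner horn inclusion.

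Every simplex of $D$ is uniquely a degeneracy of a strictly increasing one, $i_0<\dots<i_r$. We call $r$ its \emph{rank} and $i_r-i_0$ its \emph{length}, and we call it \emph{tight} if $r\geq1$ and $i_1=i_0+1$. All these notions are decidable. For $1\leq k<\omega$, let $K^k\subseteq D$ consist of the simplices of rank less than $k$ together with the tight simplices of rank $k$. Over $\N\times\N$, with coordinates $(n,\ell)$, let $K^{k,\ell}$ consist of $K^k$ and of the simplices of $K^{k+1}$ of length at most $\ell$. These are simplicial subobjects. Each is built from $\emptyset$ in finitely many steps, by attaching one family of copies of $\partial\Delta^r\subset\Delta^r$ for each $r\leq k+1$. So $R(K^k)$ and $R(K^{k,\ell})$ are representable.

The face operator $d_1$ is a length preserving bijection from the tight non-degenerate $(k+1)$-simplices to the non-tight non-degenerate $k$-simplices; its inverse inserts the vertex $i_0+1$. If $\sigma$ is a tight non-degenerate $(k+1)$-simplex of length $\ell+1$, then $d_0\sigma$ has length $\ell$, and $d_j\sigma$ is tight for $j\geq2$. Therefore $K^{k,\ell+1}$ arises from $K^{k,\ell}$ by attaching a family of copies of $\Lambda^{k+1}_1\subset\Delta^{k+1}$, indexed by the object of all such $\sigma$. Hence $R(K^{k,\ell+1})\to R(K^{k,\ell})$ is an equivalence over $\N\times\N$.

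The equivalence locus of $R(K^{k,\ell})\to R(K^k)\times\N$ thus contains $\N\times\{0\}$ and is closed under the successor in $\ell$. By induction it is all of $\N\times\N$. Restricting to $\ell=n$, we find that $R(K^{k+1})\to R(K^k)$ is an equivalence. Finally, $K^k_l=D_l$ for $k>l$, so $R(D)\simeq\lim_kR(K^k)\simeq R(K^1)$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thmint}
Let $\C$ be locally cartesian closed and finitary lextensive, with a natural number object. The following are equivalent.
\begin{enumerate}
\item $\Cat(\C)$ is cartesian closed.
\item $\Cat(\C)$ is cartesian closed and $\Ext$ preserves exponentials.
\item $\C$ is internally complete.
\end{enumerate}
\end{theorem}
\begin{proof}
By Corollary~\ref{cornec}, it remains to derive 2 from 3. Let $\iD$ be the nerve of the internal category in $\tau_0\C$ whose object of objects is $\N$, and whose morphisms $m\to n$ are the monotone maps $\{0,\dots,m\}\to\{0,\dots,n\}$. Its only isomorphisms are identities, so $\iD\in\Cat(\C)$. Let $\pi\colon\mathcal{D}\to\C$ be the cartesian fibration classified by $\Ext(\iD)$. Its objects are the pairs $(T,n\colon T\to\N)$.

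A right fibration over $\mathcal{D}$ is the same as a morphism of cartesian fibrations over $\C$, with codomain $\mathcal{D}$, which is fiberwise a right fibration. By straightening \cite[Sections 2.4.2 and 3.2]{htt}, presheaves $P$ on $\mathcal{D}$ are therefore equivalent to right fibrations $\tilde{P}\to y\iD$ in $\Cat(\hat{\C})$. The fiber of $\tilde{P}_0(T)\to\C(T,\N)$ over $n$ is $P(T,n)$.

The numerals define a functor $i\colon\C\times\Delta\to\mathcal{D}$. We obtain a restriction functor $i^{\ast}\colon\hat{\mathcal{D}}\to s\hat{\C}$ with right adjoint $i_{\ast}$. A morphism $i(T',[l])\to(T,n)$ consists of a map $f\colon T'\to T$ and a $T'$-indexed family $i_0\leq\dots\leq i_l\leq nf$. So $i^{\ast}$ takes the presheaf represented by $(T,n)$ to $y(T\times_{\N}D)$. For $X\in\Cat(\C)$ it follows that
\[(i_{\ast}yX)(T,n)\simeq s\C(T\times_{\N}D,X).\]
This has two consequences. First, by Proposition~\ref{propvar}, the right fibration associated to $i_{\ast}yX$ is representable at level $0$, and hence at every level. It thus comes from a right fibration $\iD_{/X}\to\iD$ in $\Cat(\C)$. Second, the fiber of $D$ over the numeral $j$ is $\Delta^j_{\C}$, so by (\ref{eqcopower}) the counit $i^{\ast}i_{\ast}yX\to yX$ is an equivalence.

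For $X,Y\in\Cat(\C)$ we now compute, naturally in $T$,
\begin{align*}
\Hom(X,Y)(T)&\simeq s\hat{\C}\big(i^{\ast}(\pi^{\ast}yT\times i_{\ast}yX),\,yY\big)\\
&\simeq\hat{\mathcal{D}}\big(\pi^{\ast}yT\times i_{\ast}yX,\,i_{\ast}yY\big)\\
&\simeq s\C_{/\iD}\big(c(T)\times\iD_{/X},\,\iD_{/Y}\big).
\end{align*}
That is, $\Hom(X,Y)\simeq\Gamma(p)$ for the right fibration $p\colon\iD_{/X}\times_{\iD}\iD_{/Y}\to\iD_{/X}$. This presheaf is representable by assumption. The same applies to each $Y^{\Delta^n}$ in place of $Y$, and we conclude by Lemma~\ref{lemred}.1.
\end{proof}

\section{Obstructions to cartesian closure}\label{secobs}

\subsection{A finite test category}

\begin{lemma}\label{lemJ}
There is a category $J$ with three objects, eleven morphisms and no isomorphisms other than identities, such that $|J|\simeq\bigvee_{j\geq1}S^j$.
\end{lemma}
\begin{proof}
We imitate the periodic resolution over the ring of dual numbers. Let $M=\{1,x,0\}$ be the commutative monoid with zero in which $x^2=0$. Let $I=\{x,0\}$ and let $S=M/I=\{1,0\}$. Note that $I\cong S$ as $M$-sets. For an $M$-set $A$, let $J(A)$ be the category with object set $S\times A$ and with one morphism $(s,ma)\to(sm,a)$ for each $(s,m,a)\in S\times M\times A$. Its nerve is the bar construction $S\times M^{\bullet}\times A$, which preserves monomorphisms and pushouts in $A$.

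The augmentation $(s,a)\mapsto sa$ is an equivalence $|J(M)|\to S$, and it is constant with value $0$ on $|J(I)|$. The space $|J(\ast)|$ is contractible, since the element $0\in M$ defines a natural transformation from the identity to a constant functor. From $S=M\sqcup_I\ast$ we thus obtain
\[|J(S)|\simeq\{1\}\sqcup\Sigma|J(I)|\simeq\{1\}\sqcup\Sigma|J(S)|,\]
where $\Sigma$ is the unreduced suspension. The first component is the isolated object $(1,1)$. Let $J\subset J(S)$ be its complement. Then $|J|\simeq\Sigma(\ast\sqcup|J|)\simeq S^1\vee\Sigma|J|$. Iteration gives compatible decompositions $|J|\simeq S^1\vee\dots\vee S^k\vee\Sigma^k|J|$. The last summand is $k$-connected, so the induced map $\bigvee_{j\geq1}S^j\to|J|$ is an equivalence. Finally, $1$ is the only unit of $M$, so all isomorphisms of $J$ are identities.
\end{proof}

\begin{proposition}\label{proploops}
Let $\C$ be finitary lextensive and internally complete. For every $Z\in\C$, the evaluation maps $Z^{S^j}\to Z$ for $1\leq j<\omega$ have a product in $\C_{/Z}$. In particular, if $Z$ is pointed, then $\prod_{j\geq1}\Omega^jZ$ exists in $\C$.
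\end{proposition}
\begin{proof}
By (\ref{eqcopower}), the object of sections of the right fibration $c(Z)\times J_{\C}\to J_{\C}$ represents $T\mapsto\Sp(|J|,\C(T,Z))$. By Lemma~\ref{lemJ} it is the wide pullback of the objects $Z^{S^j}$ over $Z$. For the last claim, pull back along the base point.
\end{proof}

\subsection{Ultraproducts}

Let $\mathcal{U}$ be a non-principal ultrafilter on $\omega$. The ultraproduct of $\infty$-categories $\C_i$ is the filtered colimit $\prod_{\mathcal{U}}\C_i=\mathrm{colim}_{I\in\mathcal{U}}\prod_{i\in I}\C_i$. Its sets of homotopy classes of morphisms are the ultraproducts of those of the factors. Finite limits, finite coproducts and exponentials are computed componentwise whenever the factors have them. Its slices are ultraproducts of slices.

\begin{lemma}\label{lemsat}
In a non-principal ultraproduct of a sequence of left exact $\infty$-categories, no sequence $(A_j)_{j\in\omega}$ of pointed non-terminal objects has a product.
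\end{lemma}
\begin{proof}
Suppose $P$ is a product, with projections $p_j$. It is pointed, and a morphism $u$ into $P$ is null if and only if all $p_ju$ are null. Let $u_n\colon A_n\to P$ be the identity in coordinate $n$ and null in all others. It is not null, because $A_n$ is not terminal.

Choose componentwise representatives of these data, indicated by superscripts. Let $I_n\in\mathcal{U}$ be the set of $i\geq n$ such that $u_n^i$ is not null but $p_j^iu_n^i$ is null for all $j<n$. For $i\in I_0$ let $n(i)$ be the largest $n$ with $i\in I_n$. The morphisms $u^i_{n(i)}$ define a morphism $u$ into $P$ which is not null. Yet each $p_ju$ is null, as witnessed by $I_0\cap I_{j+1}$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thmultra}
Let $\C=\prod_{\mathcal{U}}\C_i$, where each $\C_i$ is cartesian closed and finitary lextensive. The following are equivalent.
\begin{enumerate}
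\item $\Cat(\C)$ is cartesian closed.
\item $\C$ is internally complete.
\item $\C$ is an $(n,1)$-category for some finite $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
The ultraproduct is cartesian closed and finitary lextensive. So 3 implies 1 by Theorem~\ref{thmtot}.2, and 1 implies 2 by Corollary~\ref{cornec}.

Suppose 3 fails. Then, for each $d$, almost all $\C_i$ contain an object which is not $d$-truncated. Choose $Z_i\in\C_i$ to be non-$d$-truncated for the largest possible $0\leq d\leq i$, and arbitrarily if there is no such $d$. The object $Z=(Z_i)$ is not $d$-truncated for any $d$. Hence none of the maps $Z^{S^j}\to Z$ is an equivalence. They are pointed objects of $\C_{/Z}$, by way of the constant maps, and have no product by Lemma~\ref{lemsat}. So 2 fails by Proposition~\ref{proploops}.
\end{proof}

For instance, $\prod_{\mathcal{U}}\Sp$ satisfies all standing assumptions of Theorem~\ref{thmint}, but its internal $\infty$-categories are not cartesian closed. If there are enough inaccessible cardinals for $\Sp$ to be an elementary $\infty$-topos, then so is this ultrapower \cite{rasekhfilter}.

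\subsection{Elementary \texorpdfstring{$\infty$-}{higher }toposes}

Following \cite{rasekheht}, an \emph{elementary $\infty$-topos} is a finitely complete, finitely cocomplete and locally cartesian closed $\infty$-category with a subobject classifier $\top\colon1\to\Prop$, in which every morphism is a pullback of a \emph{universe} $\tilde{U}\to U$. This means that $\C(T,U)\to(\C_{/T})^{\simeq}$ is a monomorphism for all $T$, and that the pullbacks of $\tilde{U}\to U$, called \emph{small}, are closed under composition, dependent products, and finite limits and colimits in slices.

Such a $\C$ is finitary lextensive \cite{fr} and has a natural number object, and $\tau_0\C$ is an elementary topos \cite{rasekhnno}. The usual formula, quantifying over $\Prop$, provides pullback-stable images. A \emph{cover} is a morphism whose image is its entire codomain. We fix an elementary $\infty$-topos $\C$ for the next three statements.

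\begin{lemma}\label{lemks}
For every abelian group $G$ in $\tau_0\C$ and every $1\leq j<\omega$, there is a pointed $j$-truncated object $K$ with a monomorphism of groups $G\to\Omega^jK$.
\end{lemma}
\begin{proof}
Let $A$ be $d$-truncated and small with respect to $U$. The subobject $U_{\leq d}\subseteq U$ over which $\tilde{U}$ is $d$-truncated exists, being the equivalence locus of an iterated diagonal. By univalence it is $(d+1)$-truncated, and its loop object at $A$ is the subobject $\mathrm{Aut}(A)\subseteq A^A$. Taking $A=G$, acted on by translation, settles the case $j=1$.

Suppose given $(K,k_0)$ and $\rho_0\colon G\to\Omega^jK$. For an object $B$, write $\Omega^j_B$ for the group object $B^{S^j}\to B$ over $B$. Then $\Omega^j_K$ is $0$-truncated over $K$. Let $A\to K$ be the object of homomorphisms from $G\times K$ to $\Omega^j_K$, formed in $\tau_0(\C_{/K})$. It is $j$-truncated and has the point $(k_0,\rho_0)$.

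As $A\to K$ is $0$-truncated, it induces covering maps on mapping spaces. So $\Omega^j_A\to A\times_K\Omega^j_K$ is an equivalence for $j\geq2$. For $j=1$ it is, at a generalized point $(k,\rho)$, the inclusion of those loops which fix $\rho$ under conjugation. Since $G$ is abelian, in either case the tautological homomorphism $G\times A\to A\times_K\Omega^j_K$ factors through $\Omega^j_A$. Its transpose is a homomorphism
\[G\to\textstyle\prod_A\Omega^j_A\simeq\Omega^j(A^A,1_A)\simeq\Omega^{j+1}(U_{\leq j},A),\]
where $U$ is a universe for which $A$ is small. It is a monomorphism, because evaluation at $(k_0,\rho_0)$ followed by projection to $\Omega^jK$ recovers $\rho_0$.
\end{proof}

\begin{lemma}\label{lemmeet}
Suppose $\C$ is internally complete. For every sequence of subobjects $p_j\subseteq T$ there is a subobject $\bigcap_jp_j$ through which a morphism $T'\to T$ factors if and only if it factors through each $p_j$.
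\end{lemma}
\begin{proof}
Point $\Prop$ by $\top$. Let $G$ be the free $\mathbb{Z}/2$-module on $\Prop$ in $\tau_0\C$. It consists of finite lists, modulo permutations and the insertion or deletion of two equal entries. These moves preserve the property that the positions of a list can be partitioned into pairs with equal entries: upon deleting two positions which are not paired with one another, pair their partners. It follows constructively that $[p]+[\top]=0$ only if $p=\top$.

By Lemma~\ref{lemks} there is, for each $j\geq1$, a pointed map $\Prop\to\Omega^jK$ whose composite with $p\colon T'\to\Prop$ is null only if $p=\top$. It factors through the unit $\Prop\to\Omega^j\Sigma^j\Prop$, so the unit has the same property.

Choose a universe for which $\Prop$ is small. The object $\tilde{U}$ classifies small pointed objects, so fiberwise reduced suspension defines an endomorphism of $\tilde{U}$. Recursion gives a pointed object over $\N$ whose fiber over the numeral $j$ is $\Sigma^j\Prop$. Let $Z$ be its dependent product along $\N\to1$. As numerals are coproduct inclusions, each $\Sigma^j\Prop$ is a pointed retract of $Z$. We obtain pointed maps $\eta_j\colon\Prop\to\Omega^jZ$ such that $\eta_jp$ is null if and only if $p=\top$.

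Index the given subobjects by $j\geq1$. By Proposition~\ref{proploops}, the maps $\eta_jp_j$ assemble to a map $T\to\prod_j\Omega^jZ$. Let $F\to T$ be its fiber. Then $T'\to T$ lifts to $F$ if and only if it factors through all $p_j$. The image of $F\to T$ is the required subobject.
\end{proof}

\begin{theorem}\label{thmtopos}
Each of the following conditions implies the next.
\begin{enumerate}
\item The numerals exhibit $\N$ as a coproduct $\coprod_{\omega}1$ in $\C$.
\item $\Cat(\C)$ is cartesian closed.
\item The numerals exhibit $\N$ as a coproduct $\coprod_{\omega}1$ in $\tau_0\C$.
\end{enumerate}
If every cover of $\N$ has a section, the three conditions are equivalent.
\end{theorem}
\begin{proof}
Assume 1, and let $X,Y\in\Cat(\C)$. Choose a universe for which $X_0$, $X_1$, $Y_0$ and $Y_1$ are small, by classifying the coproduct of their maps to $1$. Then all objects of $\C_{X,Y}$ are small. A sequence of such objects is classified by a map $\N\to U$, and so is the sequence of fibers of some $A\to\N$. Since $T\times\N\simeq\coprod_{\omega}T$ for all $T$, the object $\prod_{\N}A$ is a product of this sequence. Thus 2 holds by Theorem~\ref{thmtot}.3.

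For the remaining implications, consider the condition
\begin{equation}\label{eqsub}
\Sub(T\times\N)\to\textstyle\prod_{j\in\omega}\Sub(T)\text{ is bijective for all }T\in\C.
\end{equation}
It follows from 3, applied to the $0$-truncated object $\Prop^T$.

Next we derive (\ref{eqsub}) from 2. By Corollary~\ref{cornec} we may use the intersections of Lemma~\ref{lemmeet}, which are stable under pullback. Given $p_j\subseteq T$, the intersection of the subobjects $\{(t,n)\mid n=j\Rightarrow p_j(t)\}$ restricts to $p_j$ over each numeral $j$. This shows surjectivity. For injectivity, let $W\subseteq\N\times\Prop$ be the intersection of the subobjects $W_j=\{(n,r)\mid n=j\Rightarrow r\}$. The pullback of $W_{j+1}$ along $s\times1$ is $W_j$, so $W(n+1,r)$ implies $W(n,r)$. Moreover $W(0,r)$ implies $r$. By induction, $W(n,r)$ implies $r$. Now let $V,V'\subseteq T\times\N$ agree over all numerals, and let $v\colon T\times\N\to\Prop$ classify $V\Leftrightarrow V'$. Then $(\mathrm{pr}_2,v)$ factors through every $W_j$, and hence through $W$. So $v=\top$ and $V=V'$.

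Now assume (\ref{eqsub}). Let $A\to\N$ be a morphism and let $z_j$ be points of its fibers $A_j$. There is a subobject of $A\times\N$ which restricts to $\mathrm{im}(z_j)\subseteq A$ over $j$. Its pullback along the graph $A\to A\times\N$ is a subobject $B\subseteq A$ with fibers $B_j=\mathrm{im}(z_j)$.

If $A$ is $0$-truncated, then $B_j\simeq1$. The equivalence locus of $B\to\N$ contains all numerals, so $B\simeq\N$ and the $z_j$ extend to a section. This section is unique, because the equalizer of two extensions is a subobject of $\N$ containing all numerals. Taking $A=Z\times\N$ for $Z\in\tau_0\C$ gives 3. In particular, 2 implies 3.

Finally, assume in addition that covers of $\N$ have sections, and let $A$ be arbitrary. The image of $B\to\N$ contains all numerals, so this map is a cover and has a section $z$. The object of paths from $z(j)$ to $z_j$ is a pullback of the cover $1\to\mathrm{im}(z_j)$, and so covers $1$. Since $1$ is a retract of $\N$, this object has a point. We conclude that the restriction map
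\[r_A\colon\C_{/\N}(\N,A)\to\textstyle\prod_{j\in\omega}\C(1,A_j)\]
is surjective on components for every $A$. The maps which $r_A$ induces on path spaces are of the form $r_{A'}$, where $A'\to\N$ is the equalizer of two sections. So all maps induced on iterated path spaces are surjective on components, and $r_A$ is an equivalence. Taking $A=Z\times\N$ gives 1.
\end{proof}

We close with an elementary $\infty$-topos that satisfies Condition 2 but not Condition 1.

\begin{example}\label{exacyclic}
Assume that the small inaccessible cardinals are unbounded among the small cardinals. Let $B$ be a non-contractible space with contractible suspension, such as the punctured Poincar\'e homology sphere. Let $\C$ be the colimit of the $\infty$-categories $\C_r=\Fun(B^r,\Sp)$ under restriction along the projections $B^{r+1}\to B^r$. The transition functors are pullback functors between slices of $\Sp$. They preserve finite limits and colimits, dependent products, subobject classifiers, universes and natural number objects. Hence $\C$ is an elementary $\infty$-topos.

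The last projection $B^j\to B$ defines a point $z_j$ of the constant object $B\in\C$, for each $j\geq1$. A morphism $\N\to B$ extending these points would come from some $\C_r$. Then $z_{r+1}$ would factor through $B^r$ up to homotopy on some $B^{r'}$, and so the identity of $B$ would be null. Thus Condition 1 fails.

Since $\Sigma B\simeq\ast$, the codiagonal of $B^{r+1}\to B^r$ is an equivalence. So $\C_r\to\C_{r+1}$, and hence $\C_r\to\C$, is a monomorphism of $\infty$-categories. That is, $\C_r$ is a replete subcategory of $\C$, and a diagram in $\C$ factors through $\C_r$ as soon as its objects and morphisms do. The inclusion preserves pullbacks. Hence a morphism from an object of $\C_r$ into a pullback formed in $\C_r$ lies in $\C_r$ as soon as its components do.

Given $X\in\Cat(\C)$, choose $r$ such that $\C_r$ contains the finitely many structure maps among $X_0$, $X_1$ and $X_2$. By the Segal condition it contains every $X_n$ together with its spine projections. It then contains every edge operator $X_n\to X_1$, by induction on the length of the edge, since long edges factor through $X_2$. So it contains all simplicial operators, and $X\in\Cat(\C_r)$. Likewise, a morphism between two such objects lies in $\Cat(\C_r)$ once its components in levels $0$ and $1$ lie in $\C_r$. Therefore
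\[\Cat(\C)\simeq\mathrm{colim}_r\,\Fun(B^r,\Cat).\]
As $B^r$ is an $\infty$-groupoid, exponentials in $\Fun(B^r,\Cat)$ are computed pointwise, and the transition functors preserve them. So $\Cat(\C)$ is cartesian closed.
\end{example}

\begin{thebibliography}{99}
\bibitem{bss} T.~Barthel, T.~Schlank and N.~Stapleton. Chromatic homotopy theory is asymptotically algebraic. \emph{Invent. Math.} 220, 2020.
\bibitem{be} A.~Bastiani and C.~Ehresmann. Categories of sketched structures. \emph{Cahiers Topologie G\'eom. Diff\'erentielle} 13, 1972.
\bibitem{fr} J.~Frey and N.~Rasekh. Constructing coproducts in locally Cartesian closed $\infty$-categories. \emph{Homology Homotopy Appl.} 25, 2023.
\bibitem{gj} P.~Goerss and J.~F.~Jardine. \emph{Simplicial Homotopy Theory}. Birkh\"auser, 1999.
\bibitem{jt} A.~Joyal and M.~Tierney. Quasi-categories vs Segal spaces. \emph{Contemp. Math.} 431, 2007.
\bibitem{ks} N.~Kraus and C.~Sattler. Higher homotopies in a hierarchy of univalent universes. \emph{ACM Trans. Comput. Log.} 16, 2015.
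\bibitem{htt} J.~Lurie. \emph{Higher Topos Theory}. Princeton University Press, 2009.
\bibitem{ha} J.~Lurie. \emph{Higher Algebra}. 2017.
\bibitem{martini} L.~Martini. Yoneda's lemma for internal higher categories. arXiv:2103.17141.
\bibitem{may} J.~P.~May. \emph{The Geometry of Iterated Loop Spaces}. Lecture Notes in Math. 271, Springer, 1972.
\bibitem{rasekheht} N.~Rasekh. A theory of elementary higher toposes. arXiv:1805.03805.
\bibitem{rasekhnno} N.~Rasekh. Every elementary higher topos has a natural number object. \emph{Theory Appl. Categ.} 37, 2021. arXiv:1809.01734.
\bibitem{rasekhfilter} N.~Rasekh. Filter quotients and non-presentable $(\infty,1)$-toposes. \emph{J. Pure Appl. Algebra} 225, 2021. arXiv:2001.10088.
\bibitem{rasekhshott} N.~Rasekh. Simplicial homotopy type theory is not just simplicial: what are $\infty$-categories? arXiv:2508.07737.
\bibitem{rezk} C.~Rezk. A model for the homotopy theory of homotopy theory. \emph{Trans. Amer. Math. Soc.} 353, 2001.
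\bibitem{rv} E.~Riehl and D.~Verity. The theory and practice of Reedy categories. \emph{Theory Appl. Categ.} 29, 2014.
\bibitem{stenzel} R.~Stenzel. The $(\infty,2)$-category of internal $(\infty,1)$-categories. arXiv:2402.01396.
\bibitem{street} R.~Street. Cosmoi of internal categories. \emph{Trans. Amer. Math. Soc.} 258, 1980.
\end{thebibliography}
\end{document}
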